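\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Almost all quivers are determined by their mutation class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13F60. Secondary: 05C80, 52B20.}

\begin{abstract}
We classify almost all skew-symmetric integer matrices up to mutation. Among the matrices of size $n$ with entries bounded by $M$, a typical one is mutation equivalent only to those obtained from it by relabeling and by mutating at sinks and sources. This holds as soon as either $n$ or $M$ is large, and so it includes quivers without multiple arrows. We deduce the asymptotic number of mutation classes, and a polynomial time test for mutation equivalence which is correct on almost all inputs.
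\end{abstract}

\maketitle

\section{Introduction}

In this note we solve the mutation equivalence problem for almost all quivers with a given number of vertices and a given bound on the arrow multiplicities. For many vertices, the answer is that a typical quiver is the only member of its mutation class which satisfies the bound, up to relabeling. Its isomorphism type is then a complete invariant.\\

{\bf Scientific context}. A skew-symmetric integer matrix $B=(b_{ij})$ of size $n$ encodes the quiver with $b_{ij}$ arrows $i\to j$ whenever $b_{ij}>0$. Following \cite{FZ02}, the mutation $\mu_k(B)$ is obtained by negating row and column $k$, and replacing each remaining entry $b_{ij}$ by
$$b_{ij}+[b_{ik}]_+[b_{kj}]_+-[b_{ik}]_-[b_{kj}]_-,\qquad\mbox{where }[t]_\pm:=\max(\pm t,0).$$
A \emph{relabeling} of $B$ is a matrix $PBP^t$ with $P$ a permutation matrix. Two matrices are \emph{mutation equivalent} if mutations and a relabeling take one to the other. The problem of recognizing this relation is posed in \cite[Problem 2.6.12]{FWZ}. It is understood for $n=3$ \cite{ABBS}, in finite mutation type \cite{FST}, for two acyclic quivers \cite{CK}, and for $n=4$ if one of the two quivers is mutation-acyclic \cite{AHJL}. Related problems are NP-hard \cite{Soukup}.

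One approach is to look for invariants. Mutation preserves the congruence class of $B$ over $\Z$, and Casals \cite{Casals} found a further binary invariant $\delta(B)\in\Z/4\Z$. It has been refined and generalized in \cite{SU,HM,Zhang}. For polynomial invariants see \cite{Chelnokov}, and for invariants of quivers with a cyclic ordering see \cite{FNcoq}. A second approach is to show that mutations increase the arrow multiplicities, as with Warkentin's forks \cite{Warkentin} and the exits of Fomin and Neville \cite{FNlong}. These arguments require at least two arrows between every pair of vertices, and even then there are arbitrarily long mutation cycles \cite{FNlong}.

Neither approach classifies large quivers with few arrows between each pair of vertices. There are $3^{\binom n2}$ matrices with entries $0,\pm1$, and they fall into only $n^{O(n)}$ congruence classes. A typical one contains every small quiver without multiple arrows as a full subquiver, so its mutation class has no tree-like structure. We know of no earlier result which separates the mutation classes of such matrices.\\

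{\bf Solitary matrices and main result}. Let $\cQ(n,M)$ be the set of skew-symmetric integer matrices of size $n$ with $|b_{ij}|\le M$ for all $i,j$. A \emph{reflection} is a mutation at a sink or a source. It only changes signs, and thus it preserves $\cQ(n,M)$.

\begin{definition}
A matrix $B\in\cQ(n,M)$ is \emph{solitary} if every $B'\in\cQ(n,M)$ which is mutation equivalent to $B$ is obtained from $B$ by reflections and a relabeling.\hfill$\Box$
\end{definition}

No bound is imposed on the matrices that occur between $B$ and $B'$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $M\ge1$. The proportion of solitary matrices in $\cQ(n,M)$ tends to $1$ as $\max(n,M)\to\infty$. More precisely:
\begin{itemize}
\item[(i)] There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and all $M\ge1$. Outside a proportion $n^{-\log n}$ of the matrices $B\in\cQ(n,M)$, the only matrices in $\cQ(n,M)$ mutation equivalent to $B$ are the relabelings of $B$.
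\item[(ii)] For all $n$ and $M$, the proportion of matrices in $\cQ(n,M)$ which are not solitary is at most $n^2/\sqrt M$.\hfill$\Box$
\end{itemize}
\end{thm}

Theorem \ref{thm:main} is proven in Section \ref{sec:random}. Its substance is Part (i), which is new already for $M=1$. Part (ii) is a short adaptation of Warkentin's argument, included in order to cover all $n$. The theorem is analogous to the isomorphism rigidity of random one-relator groups \cite{KSS}. It has three consequences, proven in Section \ref{sec:comments}.

\begin{cor}\label{cor:count}
Let $n\geq3$. As $\max(n,M)\to\infty$, the number of mutation classes which meet $\cQ(n,M)$ is asymptotic to
$$c_n\cdot\frac{(2M+1)^{\binom n2}}{n!},\qquad\mbox{where }\ c_n:=1-\frac{n}{2^{n-1}}+\frac{(n-1)!}{2^{\binom n2}}.$$
\end{cor}

\begin{cor}\label{cor:algorithm}
There is a polynomial time algorithm, with input a pair $(B,B')$, which has the following property. For a proportion of the matrices $B\in\cQ(n,M)$ that tends to $1$ as $\max(n,M)\to\infty$, $n\ge3$, it decides correctly for every $B'\in\cQ(n,M)$ whether $B$ and $B'$ are mutation equivalent.
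\end{cor}

\begin{cor}\label{cor:congruence}
For every large $n$, odd or even, there are at least $3^{\binom n2}n^{-2n}$ matrices in $\cQ(n,1)$ which are all congruent over $\Z$, all have the same $\delta$-invariant, and are pairwise not mutation equivalent.
\end{cor}

Part (i) comes from a deterministic uniqueness theorem. Throughout the note we set
$$\ell:=\lceil\log n\rceil,\qquad L:=\ell^6.$$

\begin{definition}\label{def:qr}
Let $B\in\cQ(n,M)$ and $A=(a_{ij}):=B/M$. We call $B$ \emph{quasirandom} in $\cQ(n,M)$ if the following two conditions hold.
\begin{itemize}
\item[(Q1)] For every $I\subset[n]$ with $|I|=L$, all but at most $2L$ indices $i\in[n]$ satisfy
$$\Big|\sum_{k\in I}a_{ik}\Big|\le\ell^4,\qquad \#\{k\in I:\theta a_{ik}\ge 1/3\}\ge L/4\ \mbox{ for both }\theta=\pm1.$$
\item[(Q2)] For every $k\in[n]$ there is a vector $u\in[1,L]^n$ such that
$$(Au)_k\ge n/20,\qquad (Au)_i\ge0\ \mbox{ if }|a_{ik}|<1/3,\qquad (Au)_i\ge -n/L^5\ \mbox{ for all }i.$$
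\end{itemize}
Both conditions are invariant under relabeling.\hfill$\Box$
\end{definition}

\begin{thm}\label{thm:unique}
Let $n$ be large, and let $B\in\cQ(n,M)$ and $B'\in\cQ(n,M')$ be quasirandom. If the seeds $(x,B)$ and $(x',B')$ are related by a sequence of mutations, then they differ by a permutation of the indices. In particular, two quasirandom matrices are mutation equivalent if and only if they are relabelings of each other.\hfill$\Box$
\end{thm}

\begin{prop}\label{prop:random}
Let $n$ be large and $M\ge1$. The proportion of matrices in $\cQ(n,M)$ which are not quasirandom is at most $n^{-2\log n}$.\hfill$\Box$
\end{prop}

Theorem \ref{thm:unique} is proven in Section \ref{sec:unique}, and Proposition \ref{prop:random} in Subsection \ref{ssec:qr}. The proof of the theorem does not track arrow multiplicities along a mutation sequence. Instead we expand each cluster in terms of the other, and apply a maximum principle to the resulting Newton polytopes. If the clusters differ, each of them has a variable whose degree is not much smaller than the sum of the degrees of its neighbors. This turns out to be incompatible with the congruences that relate $B$ and $B'$. The model for this strategy is the method of maximal singularities in birational rigidity \cite{IM}.\\

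{\bf Notation}. We write $[n]:=\{1,\dots,n\}$, $\varepsilon_1,\dots,\varepsilon_n$ for the standard basis of $\R^n$, and $\one:=\sum\varepsilon_i$. The operations $[\,\cdot\,]_\pm$ and inequalities apply to vectors coordinatewise, and $\sigma(I):=\sum_{i\in I}\sigma_i$. The $k$th columns of $B$ and $A$ are $b_k$ and $a_k$. The constants $c,C>0$ are absolute, and ``$n$ is large'' means that $n$ exceeds an absolute constant. In particular, none of these depends on $M$.\hfill$\Box$

\section{Uniqueness of quasirandom seeds}\label{sec:unique}

In this section we prove Theorem \ref{thm:unique}. Subsection \ref{ssec:seeds} applies to all skew-symmetric matrices. Quasirandomness enters in Subsection \ref{ssec:polytopes}, and the two parts are combined in Subsection \ref{ssec:proofunique}.

\subsection{Three lemmas about seeds}\label{ssec:seeds}
A seed $(x,B)$ consists of a skew-symmetric integer matrix $B$ and a cluster $x=(x_1,\dots,x_n)$ of free generators of a field of rational functions over $\bQ$. Mutation at $k$ replaces $B$ by $\mu_k(B)$, and $x_k$ by
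$$x_k^*:=\big(x^{[b_k]_+}+x^{[b_k]_-}\big)/x_k.$$
We use the Laurent phenomenon \cite[Theorem 3.1]{FZ02}: if two seeds are related by mutations, then each variable of one is a Laurent polynomial with integer coefficients in the cluster of the other.

Fix two such seeds $(x,B)$ and $(x',B')$. Let $P_i$ be the Newton polytope of $x_i$ as a Laurent polynomial in $x'$, and let $P'_j$ be the Newton polytope of $x'_j$ as a Laurent polynomial in $x$. The \emph{radius} of a polytope $\Delta\subset\R^n$ is $\max_{v\in\Delta}\|v\|_1$. We denote the radii of $P_i$ and $P'_j$ by $r_i$ and $r'_j$.

\begin{definition}
Let $A$ be a real skew-symmetric matrix. A lattice polytope $\Delta\subset\R^n$ is \emph{$A$-extendable} if, for every vertex $v$ of $\Delta$ and every $k$ with $v_k<0$, at least one of the two points $v\pm v_ka_k$ belongs to $\Delta$.\hfill$\Box$
\end{definition}

The convex hull of finitely many $A$-extendable polytopes is $A$-extendable. By convexity, a $B$-extendable polytope is also $(B/M)$-extendable for every $M\ge1$.

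The first two lemmas restate standard facts. They are the divisibility criterion for upper bounds \cite[Section 4]{BFZ}, and the invariance of the skew-symmetric form under tropical mutation \cite{FG}.

\begin{lemma}\label{lem:extend}
Each $P'_j$ is $B$-extendable, and each $P_i$ is $B'$-extendable.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $P'_j$. Let $v$ be a vertex with $v_k=-d<0$. Write $x'_j=\sum_sX_sx_k^s$, where the $X_s$ are Laurent polynomials in the $x_i$ with $i\ne k$. Substitute $x_k=(x^{[b_k]_+}+x^{[b_k]_-})/x_k^*$. The result is a Laurent polynomial in the mutated cluster, so $(x^{[b_k]_+}+x^{[b_k]_-})^d$ divides $X_{-d}$. The Newton polytope of $X_{-d}x_k^{-d}$ is therefore a Minkowski sum $\Delta_0+[0,db_k]$. It is contained in $P'_j$ and contains $v$, so $v$ is one of its vertices. Hence $v\in\Delta_0$ or $v\in\Delta_0+db_k$, and accordingly $v+db_k$ or $v-db_k$ lies in $P'_j$.
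\end{proof}

\begin{lemma}\label{lem:tropical}
For every $u'\in\R^n$ there are mutually inverse integer matrices $E,F$, with columns $E_j,F_i$, such that $B=EB'E^t$ and:
\begin{enumerate}
\item $F_i$ is a vertex of $P_i$ which maximizes $\la\,\cdot\,,u'\ra$;
\item $E_j$ is a vertex of $P'_j$ which maximizes $\la\,\cdot\,,F^tu'\ra$. This maximum equals $u'_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the coordinates of $u'$ are linearly independent over $\bQ$. For a nonzero Laurent polynomial $f$ in $x'$, let $\lead(f)\in\Z^n$ be the exponent of $f$ whose pairing with $u'$ is largest. Set $\lead(f/g):=\lead(f)-\lead(g)$. If $\lead(f)\neq\lead(g)$, then $\lead(f+g)$ is the one of the two with the larger pairing.

For a seed $(\tilde x,\tilde B)$ obtained from $(x',B')$ by mutations, let $\tilde F$ be the matrix with columns $\lead(\tilde x_i)$. We claim that $\tilde F$ is unimodular and that $B'=\tilde F\tilde B\tilde F^t$. This is clear for $(x',B')$. Assume it for $(\tilde x,\tilde B)$ and mutate at $k$. The two monomials in the exchange relation have different leading exponents, unless $\tilde b_k=0$, in which case their sum is $2$. Thus $\tilde F$ is replaced by $\tilde FR$, where $R$ is the identity matrix with its $k$th column changed to $-\varepsilon_k+[\theta\tilde b_k]_+$, for some sign $\theta$. For either sign, a direct computation gives $R^2=\mathrm{Id}$ and $\mu_k(\tilde B)=R\tilde BR^t$. The claim follows.

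Let $F$ be the matrix obtained for $(x,B)$, and let $E:=F^{-1}$. Then $B=EB'E^t$ and (1) holds. The monomial $x^v$ has leading exponent $Fv$, whose pairing with $u'$ is $\la v,F^tu'\ra$. These numbers are distinct for distinct $v\in\Z^n$. So if $v$ is the exponent of $x'_j$ which maximizes $\la v,F^tu'\ra$, then $Fv=\lead(x'_j)=\varepsilon_j$. This proves (2).

Only finitely many matrices $F$ can occur, by (1). An arbitrary $u'$ is therefore a limit of vectors as above which share the same $F$, and (1) and (2) pass to the limit.
\end{proof}

The third lemma is the inequality that two distinct quasirandom seeds would violate. For $u,u'\in\R^n$, put
$$S_\pm:=\sum_ir_i\,[(Bu)_i]_\pm,\qquad S'_\pm:=\sum_jr'_j\,[(B'u')_j]_\pm.$$

\begin{lemma}\label{lem:balance}
Let $K\ge1$. Suppose that, in each of the $2n$ polytopes $P_i,P'_j$, every point $v$ satisfies $\|[v]_-\|_1\le r/(4K)$, where $r$ is the radius of that polytope. Then for all $u,u'\in[1,K]^n$,
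$$S_++S'_+\le 8K\,(S_-+S'_-).$$
\end{lemma}

\begin{proof}
Take $E,F$ from Lemma \ref{lem:tropical} and set $\sigma:=F^tu'$ and $\tau:=E^tu$. A point $v\in P_i$ with $\|v\|_1=r_i$ has $\la v,u'\ra\ge r_i-(K+1)\|[v]_-\|_1\ge r_i/2$. Since $\sigma_i$ is the maximum of $\la\,\cdot\,,u'\ra$ on $P_i$, and $\tau_j=\la E_j,u\ra$ with $E_j\in P'_j$, we obtain
\begin{equation}\label{eq:sigma}
r_i/2\le\sigma_i\le Kr_i,\qquad -r'_j/4\le\tau_j\le Kr'_j.
\end{equation}
The congruence $B=EB'E^t$ gives $B\sigma=EB'u'$. Pairing this with $u$ and using skew-symmetry,
$$0=\la Bu,\sigma\ra+\la B'u',\tau\ra\ \ge\ \tfrac12S_+-KS_--\tfrac14S'_+-KS'_-.$$
Add to this the inequality obtained by exchanging the two seeds.
\end{proof}

\subsection{Three lemmas about polytopes}\label{ssec:polytopes}
In this subsection $n$ is large, $B\in\cQ(n,M)$ is quasirandom, $A=B/M$, and $\Delta$ is an $A$-extendable lattice polytope. We set
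$$d_k:=\max_{v\in\Delta}\,[v_k]_-,\qquad Y_k:=\{i\in[n]:|a_{ik}|\ge1/3\}.$$
The maximum $d_k$ is attained at a vertex, so $\Delta$ contains two points with difference $d_ka_k$. Hence, for every vector $\sigma\geq0$,
\begin{equation}\label{eq:width}
d_k\sum_i|a_{ik}|\,\sigma_i\ \le\ 2\max_{v\in\Delta}\sum_i|v_i|\,\sigma_i.
\end{equation}
The next lemma is the maximum principle. It says that the negative coordinates of a point of $\Delta$ cannot be spread over many indices.

\begin{lemma}\label{lem:few}
Let $W\subset[n]$ and $D>0$ be such that $d_i\le D$ for all $i\in W$. Then every $v\in\Delta$ satisfies $\sum_{i\in W}[v_i]_-\le L^2D$.
\end{lemma}

\begin{proof}
Put $t:=D/n$. Let $w(y):=\log(y/t)$ for $y\ge t$, let $w(y):=0$ for $y\le t$, and let $\varphi(y):=\int_{-\infty}^yw$. The function $\varphi$ is convex and $\varphi(y)\ge[y]_+-2t$. Choose a vertex $v$ of $\Delta$ which maximizes the convex function
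$$\Phi(v):=\sum_{i\in W}\varphi(-v_i).$$
Write $y_i:=-v_i$ and $N:=\{i\in W:y_i>t\}$. Note that $0\le w(y_i)\le\ell$ on $W$, and $w(y_i)=0$ on $W\setminus N$. We claim that $|N|\le200L\ell$.

We may assume that $|N|\ge2L$. Let $N_1\subset N$ consist of $2L$ indices at which $y_i$ is largest. By extendability, there are a sign $\theta$ and a set $I\subset N_1$ of size $L$ such that $v-\theta y_ka_k\in\Delta$ for all $k\in I$. Let $N_0$ be obtained from $N$ by removing $N_1$ and the exceptional indices of (Q1) for $I$. Then $|N_0|\ge|N|-4L$.

Fix $k\in I$ and set $h_i:=\theta y_ka_{ik}$. For every $i$, convexity gives $\varphi(y_i+h_i)-\varphi(y_i)-h_iw(y_i)\ge0$. If $i\in N_0$ and $\theta a_{ik}\ge1/3$, then $t<y_i\le y_k$ and $h_i\ge y_k/3$. In that case the same difference equals
$$\int_0^{h_i}\log\Big(1+\frac s{y_i}\Big)ds\ \ge\ \int_0^{y_k/3}\log\Big(1+\frac s{y_k}\Big)ds=y_k\Big(\frac43\log\frac43-\frac13\Big)\ \ge\ \frac{y_k}{20}.$$
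Since $\Phi(v-\theta y_ka_k)\le\Phi(v)$, summing over $i\in W$ and dividing by $y_k$ yields
$$\frac1{20}\,\#\{i\in N_0:\theta a_{ik}\ge1/3\}\ \le\ -\theta\sum_{i\in N}w(y_i)\,a_{ik}.$$
We now sum over $k\in I$ and apply (Q1) to both sides:
$$\frac{L}{80}\,(|N|-4L)\ \le\ \ell\,\big(|N|\,\ell^4+2L^2\big).$$
That is, $(|N|-4L)/80\le|N|/\ell+2L\ell$. For large $n$ this proves the claim.

It follows that $\Phi\le|N|\,\varphi(D)\le200L\ell^2D$ on all of $\Delta$. Hence every $\tilde v\in\Delta$ satisfies $\sum_{i\in W}[\tilde v_i]_-\le200L\ell^2D+2nt\le L^2D$.
\end{proof}

\begin{lemma}\label{lem:positive}
If $\Delta$ has radius $r$, then $\|[v]_-\|_1\le r/(4L)$ for all $v\in\Delta$.
\end{lemma}

\begin{proof}
We may assume that $r>0$. The first inequality in (Q2) implies $\|a_k\|_1\ge n/(20L)$. By \eqref{eq:width} with $\sigma=\one$, we get $d_k\le40Lr/n$ for all $k$. Lemma \ref{lem:few} gives $\|[v]_-\|_1\le40L^3r/n$, which is at most $r/(4L)$ for large $n$.
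\end{proof}

\begin{lemma}\label{lem:dominant}
Suppose that $\Delta\not\subset\R^n_{\ge0}$. Let $\sigma\ge\one$ be a vector such that $\la v,\sigma\ra\le1$ for all $v\in\Delta$. Then there is an index $k$ with $\sigma(Y_k)\le L^3\sigma_k$.
\end{lemma}

\begin{proof}
Assume instead that $\sigma_k<\sigma(Y_k)/L^3$ for all $k$. In particular $\|\sigma\|_\infty<\|\sigma\|_1/L^3$. Let $m:=\max_{v\in\Delta}\la[v]_-,\sigma\ra$. Some vertex of $\Delta$ has a negative integer coordinate, so $m\ge1$. Every $v\in\Delta$ satisfies
$$\sum_i|v_i|\,\sigma_i=\la v,\sigma\ra+2\la[v]_-,\sigma\ra\le3m.$$
Therefore \eqref{eq:width} gives
\begin{equation}\label{eq:18m}
d_k\,\sigma(Y_k)\le18m\qquad\mbox{for all }k\in[n].
\end{equation}

Let $I_0:=\{k:\sigma(Y_k)<\|\sigma\|_1/4\}$. We have $|I_0|<L$, because (Q1) shows that every set $I$ of size $L$ satisfies
$$\sum_{k\in I}\sigma(Y_k)\ \ge\ \frac L2\big(\|\sigma\|_1-2L\|\sigma\|_\infty\big)\ \ge\ \frac L4\|\sigma\|_1.$$
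For $k\in I_0$, inequality \eqref{eq:18m} and our assumption give $d_k\sigma_k\le18m/L^3$. For $k\notin I_0$, it gives $d_k\le D:=72m/\|\sigma\|_1$. By Lemma \ref{lem:few} with $W=[n]\setminus I_0$, every $v\in\Delta$ then satisfies
$$\la[v]_-,\sigma\ra\ \le\ L\cdot\frac{18m}{L^3}+\|\sigma\|_\infty L^2D\ \le\ \frac{18m}{L^2}+\frac{72m}{L}\ <\ m.$$
This contradicts the definition of $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}\label{ssec:proofunique}
By Lemmas \ref{lem:extend} and \ref{lem:positive}, applied to both seeds, the hypothesis of Lemma \ref{lem:balance} holds with $K=L$. It therefore also holds with $K=1$.

Apply Lemma \ref{lem:tropical} with $u'=\one$ and set $\sigma:=F^t\one$. Thus $\sigma_i$ is the total degree of $x_i$ as a Laurent polynomial in $x'$. By \eqref{eq:sigma} with $K=1$ we have $r_i/2\le\sigma_i\le r_i$. Also $r_i>0$, since $F_i\neq0$, and so the integer $\sigma_i$ is at least $1$. Let $\Delta$ be the convex hull of $P'_1,\dots,P'_n$. It is $(B/M)$-extendable, and Lemma \ref{lem:tropical}.(2) gives $\la v,\sigma\ra\le1$ for all $v\in\Delta$.

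Suppose first that $\Delta\subset\R^n_{\ge0}$. Then all exponents of all the $x'_j$ lie in $\{0,\varepsilon_1,\dots,\varepsilon_n\}$. By Lemma \ref{lem:tropical} with the seeds exchanged, for every $u\in\R^n$ there is an invertible matrix whose $j$th column maximizes $\la\,\cdot\,,u\ra$ on $P'_j$. Taking $u=-\one$ shows that no $x'_j$ has a constant term. Taking $u=\varepsilon_i$ shows that $x_i$ occurs in at most one $x'_j$. Hence $x'_j=\lambda_jx_{\pi(j)}$ for a permutation $\pi$. The Laurent phenomenon gives $\lambda_j^{\pm1}\in\Z$, and $\lambda_j>0$ because the exchange relations involve no subtraction. So $\lambda_j=1$, the matrix $E$ is the permutation matrix of $\pi$, and $B=EB'E^t$. This is the desired conclusion. The same applies if all the $P_i$ lie in $\R^n_{\ge0}$.

It remains to exclude the case in which neither of these inclusions holds. Lemma \ref{lem:dominant} then provides an index $k$ with
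$$\sum_{i\in Y_k}r_i\ \le\ 2\sigma(Y_k)\ \le\ 2L^3r_k.$$
Let $u\in[1,L]^n$ be the vector that (Q2) assigns to this $k$. The negative coordinates of $Bu$ all lie in $Y_k$, so
$$S_+\ge\frac{Mn}{20}\,r_k>0,\qquad S_-\le\frac{Mn}{L^5}\cdot2L^3r_k\le\frac{40}{L^2}\,S_+.$$
The same argument for the other seed gives $u'\in[1,L]^n$ with $S'_-\le40S'_+/L^2$. Lemma \ref{lem:balance} with $K=L$ now yields $1\le320/L$, which is false for large $n$.\hfill$\Box$

\section{Random matrices}\label{sec:random}

In this section we prove Proposition \ref{prop:random} and Theorem \ref{thm:main}. Let $B$ be uniformly distributed in $\cQ(n,M)$ and $A:=B/M$. The entries $a_{ij}$ with $i<j$ are independent and symmetric, and they lie in $[-1,1]$. Considering the three residues of $M$ modulo $3$, one checks that
\begin{equation}\label{eq:third}
\bP(a_{ij}\ge1/3)=\bP(a_{ij}\le-1/3)\ge1/3\qquad\mbox{for all }M\ge1.
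\end{equation}

\subsection{Proof of Proposition \ref{prop:random}}\label{ssec:qr}
For (Q1), fix $I$ with $|I|=L$. The vectors $(a_{ik})_{k\in I}$ with $i\notin I$ are independent. By \eqref{eq:third} and Hoeffding's inequality, each violates the requirements of (Q1) with probability at most
$$2e^{-\ell^2/2}+2e^{-L/72}\le e^{-\ell^2/3}.$$
If $I$ has more than $2L$ exceptional indices, then at least $L$ of them lie outside $I$. A union bound over $I$ and over these $L$ indices shows that (Q1) fails with probability at most $(n^2e^{-\ell^2/3})^L\le e^{-L}$.

For (Q2) we need the following lemma, which is proven in the Appendix.

\begin{lemma}\label{lem:cone}
Let $n$ be large, $z:=\lfloor0.35n\rfloor$ and $m:=n-1-z$. Let $G$ be a $z\times m$ matrix with independent entries, uniform in $\frac1M\{-M,\dots,M\}$. With probability at least $1-e^{-cn}$, there is a vector $p\in[0,C]^m$ with $Gp\ge\sqrt n\,\one$.
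\end{lemma}

Fix $k\in[n]$, and define $q\in\{1,2\}^n$ by setting $q_j=2$ exactly when $a_{kj}\ge1/3$. Then $(Aq)_k$ is a sum of $n-1$ independent bounded terms, each of mean at least $1/9$. For $i\ne k$, conditionally on row $k$, the number $(Aq)_i-a_{ik}q_k$ is a sum of independent bounded symmetric terms. By Hoeffding's inequality, outside an event of probability $e^{-c\ell^4}$,
$$(Aq)_k\ge n/10,\qquad |(Aq)_i|\le\ell^2\sqrt n\ \mbox{ for all }i\ne k.$$

Next, condition only on the absolute values of the entries in row $k$. By \eqref{eq:third}, outside an event of probability $e^{-cn}$, at most $z$ indices $i\neq k$ have $|a_{ik}|<1/3$. Choose a set $Z\subset[n]\setminus\{k\}$ of size $z$ which contains them, and put $Y:=[n]\setminus(Z\cup\{k\})$. Apply Lemma \ref{lem:cone} to the submatrix $G$ of $A$ with rows $Z$ and columns $Y$. We choose $p$ as a function of $G$, and extend it by zero to $[n]$. Then $(Ap)_i\ge\sqrt n$ for $i\in Z$. For $i\in Y\cup\{k\}$, the entries $a_{ij}$ with $j\in Y$ remain independent and symmetric after conditioning on $G$. Hence, outside an event of probability $e^{-c\ell^4}$, we have $|(Ap)_i|\le\ell^2\sqrt n$ for all these $i$.

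The vector $u:=q+\ell^2p$ lies in $[1,L]^n$ and satisfies
$$(Au)_k\ge n/10-\ell^4\sqrt n,\qquad (Au)_i\ge0\ \mbox{ on }Z,\qquad (Au)_i\ge-2\ell^4\sqrt n\ \mbox{ on }Y.$$
For large $n$, this is (Q2) for the index $k$. After a union bound over $k$, the total probability of failure is at most $e^{-c\ell^4}\le n^{-2\log n}$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}.(i)}\label{ssec:main1}
Write $\cQ:=\cQ(n,M)$ and let $\cG\subset\cQ$ be the set of quasirandom matrices. Theorem \ref{thm:unique} compares two elements of $\cG$. We deal with the elements of $\cQ\setminus\cG$ by counting them.

A permutation which moves exactly $s$ indices moves at least $s(n-2)/2$ unordered pairs. It thus has at most $\binom n2-s(n-2)/4$ orbits on pairs, and it fixes at most $3^{-s(n-2)/4}|\cQ|$ matrices. There are at most $n^s$ such permutations. Let $\Aut(B)$ be the group of permutations which fix $B$. For large $n$ we obtain
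\begin{equation}\label{eq:aut}
\sum_{B\in\cQ}\big(|\Aut(B)|-1\big)\ \le\ |\cQ|\sum_{s\ge2}\big(n\,3^{-(n-2)/4}\big)^s\ \le\ e^{-cn}|\cQ|.
\end{equation}
Let $\nu$ be the number of matrices in $\cQ\setminus\cG$ up to relabeling. Then
$$n!\,\nu=\sum_{B\in\cQ\setminus\cG}|\Aut(B)|\le|\cQ\setminus\cG|+e^{-cn}|\cQ|.$$
By Theorem \ref{thm:unique}, every mutation class contains at most $n!$ elements of $\cG$. So at most $n!\,\nu$ elements of $\cG$ are mutation equivalent to an element of $\cQ\setminus\cG$. For any other $B\in\cG$, all matrices in $\cQ$ mutation equivalent to $B$ are quasirandom, and hence they are relabelings of $B$. By Proposition \ref{prop:random}, the proportion of exceptions is at most $2n^{-2\log n}+e^{-cn}\le n^{-\log n}$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}.(ii)}\label{ssec:main2}
A given entry satisfies $|b_{ij}|\le\sqrt{2M}$ with probability at most $2/\sqrt M$. It is therefore enough to prove the next lemma. Its proof is Warkentin's argument for forks \cite{Warkentin}, see also \cite[Section 6]{FNlong}, modified to allow oriented triangles away from the point of return.

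\begin{lemma}\label{lem:large}
If $\sqrt{2M}<|b_{ij}|\le M$ for all $i\ne j$, then $B$ is solitary in $\cQ(n,M)$.
\end{lemma}

\begin{proof}
All quivers in this proof have at least two arrows between any two vertices. Call an oriented triangle \emph{balanced} if the product of any two of its multiplicities exceeds twice the third. Call a quiver a \emph{weak fork} at a vertex $r$, which is neither a sink nor a source, if:
\begin{itemize}
\item[-] every path $i\to r\to j$ satisfies $b_{ji}>\max(b_{ir},b_{rj})$;
\item[-] every oriented triangle which avoids $r$ is balanced.
\end{itemize}

Consider a vertex $k$, neither a sink nor a source, and the condition
\begin{equation}\label{eq:ascent}
b_{ij}+b_{ik}b_{kj}>\max(b_{ik},b_{kj},|b_{ij}|)\qquad\mbox{for every path }i\to k\to j.
\end{equation}
The inequality holds if $b_{ij}>0$. It holds if $0<b_{ji}<\max(b_{ik},b_{kj})$. It also holds if $i,k,j$ span a balanced triangle, since in the remaining case $b_{ik}b_{kj}-b_{ji}>b_{ji}\geq\max(b_{ik},b_{kj})$.

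Under \eqref{eq:ascent}, mutation at $k$ decreases no multiplicity, and the new quiver satisfies the first condition for a weak fork at $k$. In it, all arrows between the former in-neighbors and out-neighbors of $k$ point the same way. So an oriented triangle of the new quiver which avoids $k$ lies within one of these two sets, and it was already present before the mutation. In particular, if all oriented triangles are balanced, then mutation at $k$ gives a weak fork at $k$.

Now take a weak fork at $r$ and a vertex $k\ne r$. Then $k$ lies on an oriented triangle through $r$. In any such triangle the strictly largest multiplicity is on a side containing $k$, so \eqref{eq:ascent} holds. Let $r\to j\to i\to r$ be an oriented triangle which avoids $k$. If $k\to r$ then $j\to k$, and if $r\to k$ then $k\to i$. In both cases the triangle contains an in-neighbor and an out-neighbor of $k$. So the oriented triangles of the mutated quiver which avoid $k$ also avoid $r$, and are balanced. Thus the mutated quiver is a weak fork at $k$.

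The hypothesis on $B$ is preserved by reflections, and it makes all oriented triangles balanced. Consider a mutation sequence from $B$ with no two consecutive mutations at the same vertex. Its first step which is not a reflection creates a weak fork with a multiplicity larger than $2M-M=M$. No later step decreases any multiplicity. So a sequence of this kind which ends in $\cQ(n,M)$ consists of reflections.
\end{proof}

The first assertion of Theorem \ref{thm:main} follows from Part (i) for large $n$, and from Part (ii) for each of the finitely many remaining values of $n$.\hfill$\Box$

\section{Consequences and comments}\label{sec:comments}

Corollaries \ref{cor:count}, \ref{cor:algorithm} and \ref{cor:congruence} are proven in the first three subsections. The last two discuss the reach of the results.

\subsection{The number of mutation classes}
Write $\cQ:=\cQ(n,M)$, and let first $n\to\infty$. By Theorem \ref{thm:unique} and Proposition \ref{prop:random}, at least $(1-o(1))|\cQ|/n!$ mutation classes meet $\cQ$. By \eqref{eq:aut}, at most $(1+o(1))|\cQ|/n!$ do. Both bounds are uniform in $M$, and $c_n\to1$.

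Let now $n\ge3$ be fixed and $M\to\infty$. Outside a proportion $o(1)$ of $\cQ$, the numbers $|b_{ij}|$ with $i<j$ are pairwise distinct and exceed $\sqrt{2M}$. By Lemma \ref{lem:large}, the class of such a matrix $B$ meets $\cQ$ in exactly $n!\,\omega(B)$ matrices, where $\omega(B)$ counts the matrices obtained from $B$ by reflections. This number depends only on the tournament formed by the signs of $B$, and that tournament is uniformly distributed. It remains to show that the number of reflection orbits of tournaments on $[n]$ is $c_n2^{\binom n2}$.

The transitive tournaments form $(n-1)!$ orbits, each of size $n$. Any other tournament consists of a chain of successive sources, a nonempty core with neither a source nor a sink, and a chain of successive sinks. A reflection moves the outermost vertex of one chain to the outer end of the other. So its orbit has at most $n$ elements, and exactly one of them has no source. There are $(1-n/2^{n-1})2^{\binom n2}$ tournaments with no source. This proves Corollary \ref{cor:count}. For instance, $c_3=1/2$ and $c_4=19/32$.

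\subsection{Deciding mutation equivalence}
The algorithm in Corollary \ref{cor:algorithm} has two cases. Suppose that the numbers $|b_{ij}|$ with $i<j$ are nonzero and pairwise distinct. Then each index is determined by the absolute values in its row. We test whether $B'$ is a relabeling of one of the at most $n$ matrices obtained from $B$ by reflections. The answer is correct whenever $B$ is solitary, and this case covers almost all $B$ when $n$ is fixed and $M\to\infty$.

Otherwise, consider the graph on $[n]$ whose edges are the pairs with $b_{ij}$ odd. For random $B$ its edges are independent, with a common probability in $[2/5,2/3]$. For such random graphs, there is a polynomial time procedure which assigns isomorphism invariant labels to the vertices, and these labels are pairwise distinct with probability tending to $1$ as $n\to\infty$. See \cite{CP}, which extends \cite{BES}. If the labels for $B$ are distinct, they leave at most one candidate for a permutation taking $B$ to $B'$, and we test it. If they are not, we answer arbitrarily. Corollary \ref{cor:algorithm} now follows from Theorem \ref{thm:main}.

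The hypothesis of Theorem \ref{thm:unique} can also be verified for a given matrix. Condition (Q1) involves $\binom nL$ subsets, and (Q2) consists of $n$ linear programs. So for almost all pairs of large matrices, inequivalence can be certified in quasi-polynomial time.

\subsection{Comparison to congruence and the $\delta$-invariant}
By the skew normal form \cite[Chapter IV]{Newman}, a matrix $B\in\cQ(n,1)$ of rank $2r$ is congruent over $\Z$ to the direct sum of a zero matrix and $r$ blocks $\left(\begin{smallmatrix}0&m_i\\-m_i&0\end{smallmatrix}\right)$ with $m_i\ge1$. The number $(m_1\cdots m_r)^2$ divides all minors of $B$ of size $2r$. It is thus at most $n^r$, by Hadamard's inequality. The number of possible tuples is at most
$$\sum_{m_1,\dots,m_r\geq1}\frac{n^r}{(m_1\cdots m_r)^2}\le(2n)^r.$$
For large $n$, the congruence class and the $\delta$-invariant together take at most $4(n/2+1)(2n)^{n/2}\le n^n$ values on $\cQ(n,1)$. By Corollary \ref{cor:count}, at least $3^{\binom n2}n^{-n}$ mutation classes meet $\cQ(n,1)$. The pigeonhole principle gives Corollary \ref{cor:congruence}. The same count shows that no collection of invariants with $e^{o(n^2)}$ possible values on $\cQ(n,1)$ can be complete.

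\subsection{Cluster automorphisms}
Theorem \ref{thm:unique} is a statement about seeds, and so it also determines symmetries. If $B$ is quasirandom and $n$ is large, then the group of direct cluster automorphisms \cite{ASS} of its cluster algebra is $\Aut(B)$. By \eqref{eq:aut}, this group is trivial for almost all $B\in\cQ(n,M)$ as $n\to\infty$.

Having many arrows at every vertex is not enough for this. Take four sets $V_1,\dots,V_4$ of $n/4$ vertices each, with one arrow from every vertex of $V_s$ to every vertex of $V_{s+1}$, for $s\in\Z/4\Z$. Mutate at all vertices of $V_1\cup V_3$. The new arrows between $V_2$ and $V_4$ cancel, and the resulting seed has a different cluster but an isomorphic quiver. This matrix violates (Q1).

\subsection{Limitations}
Theorem \ref{thm:main} compares a typical $B$ with the matrices that obey the same bound $M$. It does not provide an algorithm for arbitrary pairs. It also says nothing about sparse or highly structured quivers, such as those from surfaces or plabic graphs. Finally, we have not optimized any constants, and the value of $n_0$ given by the proof is far too large for computation.

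\section{Appendix}\label{sec:app}

Here we prove Lemma \ref{lem:cone}. The idea of averaging over sign changes comes from Wendel's theorem \cite{Wendel}. We need a version with a margin, which is valid for discrete distributions.

We use two estimates from \cite[Theorem 1.1 and Proposition 2.3]{RV}. Let $X$ be an $N_1\times N_2$ matrix, $N_1\geq N_2$, whose entries are independent copies of a subgaussian variable of mean $0$ and variance $1$. Then $\|X\|\le C\sqrt{N_1}$ outside an event of probability $e^{-cN_1}$. For every $t>0$, its least singular value satisfies
$$\bP\Big(s_{\min}(X)\le t\big(\sqrt{N_1}-\sqrt{N_2-1}\big)\Big)\le(Ct)^{N_1-N_2+1}+e^{-cN_1}.$$
The constants depend only on the subgaussian moment. Our entries lie in $[-1,1]$ and have variance at least $1/3$, so the estimates apply uniformly in $M$. Below, $\|\cdot\|$ is the Euclidean norm on vectors.\\

{\bf Step 1}. Let $G$ be as in Lemma \ref{lem:cone}, but with any number $m$ of columns such that $0.6n\le m\le n$. We claim that there is an absolute $c_1>0$ such that, with probability at least $1-e^{-c_1n}$,
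\begin{equation}\label{eq:l2}
\|[G^tf]_+\|\ge c_1\sqrt n\,\|f\|\qquad\mbox{for all }f\in\R^z_{\ge0}.
\end{equation}

Define $H:\R^z\to\R^{z+m}$ by $Hf:=(\sqrt nf,-G^tf)$. Let $h\in\R^z$ be a standard Gaussian vector independent of $G$, and let $\eta>0$ be a constant to be chosen later. For $J\subset[z+m]$, let $H_J$ be the submatrix of $H$ with rows in $J$. Set
\begin{align*}
V&:=\max_{f\in\R^z}\Big(\la h,f\ra-\tfrac12\|[Hf]_-\|^2-\tfrac12\eta^2n\|f\|^2\Big),\\
V_J&:=\max_{f\in\R^z}\Big(\la h,f\ra-\tfrac12\|H_Jf\|^2-\tfrac12\eta^2n\|f\|^2\Big).
\end{align*}
Both objectives are strictly concave and continuously differentiable. The second is maximized at $f_J:=(H_J^tH_J+\eta^2n\,\mathrm{Id})^{-1}h$. Let $f^*$ maximize the first, and let $J$ be the set of negative coordinates of $Hf^*$. The two objectives have the same value and gradient at $f^*$, so $f^*=f_J$ and $V=V_J$ for this $J$.

Let $\mathcal E$ be the event that $G$ has no zero column. Its complement has probability at most $n3^{-z}$. Given $G$, each $f_J$ is a nondegenerate Gaussian vector. So on $\mathcal E$, almost surely no coordinate of any $Hf_J$ vanishes. Let $\mathcal S_J$ be the event that the set of negative coordinates of $Hf_J$ is $J$.

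For diagonal matrices $T_1,T_2$ with entries $\pm1$, the map $(G,h)\mapsto(T_1GT_2,T_1h)$ preserves the distribution, the event $\mathcal E$ and the value $V_J$. It multiplies $Hf_J$ by $T_1\oplus T_2$. On $\mathcal E$, exactly one of these $2^{z+m}$ maps therefore leads into $\mathcal S_J$. Hence, for every $t$,
\begin{equation}\label{eq:signs}
\bP(V>t,\mathcal E)\ \le\ \sum_J\bP(V_J>t,\mathcal E,\mathcal S_J)\ \le\ 2^{-z-m}\sum_J\bP(V_J>t).
\end{equation}

The right-hand side is the probability that $V_J>t$ for a uniformly random subset $J$. Write $J=J_1\sqcup J_2$, with $J_1$ indexing rows of $G$ and $J_2$ indexing columns. Outside an event of probability $e^{-cn}$, we have
$$z-|J_1|\le0.2n,\qquad |J_2|\ge0.25n,\qquad \|h\|^2\le2n,\qquad \|G\|\le C\sqrt n,$$
and the submatrix of $G^t$ with rows $J_2$ and columns $[z]\setminus J_1$ has least singular value at least $c\sqrt n$. Then
$$\sqrt n\,\|f|_{J_1}\|\le\|H_Jf\|,\qquad c\sqrt n\,\|f|_{[z]\setminus J_1}\|\le\|H_Jf\|+C\sqrt n\,\|f|_{J_1}\|.$$
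So $\|H_Jf\|\ge\kappa\sqrt n\,\|f\|$ for all $f$, with $\kappa>0$ absolute. This implies $V_J\le\|h\|^2/(2\kappa^2n)\le\kappa^{-2}$. By \eqref{eq:signs}, there is an absolute $c_2>0$, independent of $\eta$, with
\begin{equation}\label{eq:V}
\bP(V>\kappa^{-2})\le e^{-c_2n}.
\end{equation}

Call $G$ \emph{bad} if some unit vector $f\ge0$ has $\|[G^tf]_+\|\le\eta\sqrt n$. In that case $\|[Hf]_-\|\le\eta\sqrt n$, and testing the positive multiples of $f$ gives $V\ge[\la h,f\ra]_+^2/(4\eta^2n)$. So $V>\kappa^{-2}$ whenever $\la h,f\ra>2\eta\sqrt n/\kappa$. Given a bad $G$, this has probability at least $e^{-4\eta^2n/\kappa^2}$ for large $n$. Choose $\eta$ such that $4\eta^2/\kappa^2=c_2/2$. By \eqref{eq:V}, the matrix $G$ is bad with probability at most $e^{-c_2n/2}$. This proves \eqref{eq:l2} with $c_1:=\min(\eta,c_2/2)$.\\

{\bf Step 2}. Let now $m=n-1-z$. Fix an absolute $\gamma\in(0,0.03)$ so small that $\binom{n}{\lceil\gamma n\rceil}\le e^{c_1n/2}$ for large $n$. With probability at least $1-e^{-c_1n/2}$, inequality \eqref{eq:l2} holds for every matrix obtained from $G$ by deleting $\lceil\gamma n\rceil$ columns. Assume that this happens.

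Given $f\ge0$, delete the columns corresponding to the $\lceil\gamma n\rceil$ largest coordinates of $[G^tf]_+$. Each remaining coordinate is at most $\|[G^tf]_+\|_1/(\gamma n)$. So \eqref{eq:l2} gives $c_1^2n\|f\|^2\le\|[G^tf]_+\|_1^2/(\gamma n)$, and hence
$$\|[G^tf]_+\|_1\ \ge\ c_1\sqrt\gamma\,n\,\|f\|\ \ge\ c_1\sqrt{\gamma n}\,\|f\|_1.$$
Letting $f$ range over the probability vectors in $\R^z$, the minimax theorem yields
$$\max_{p\in[0,1]^m}\ \min_f\ \la f,Gp\ra\ =\ \min_f\ \|[G^tf]_+\|_1\ \ge\ c_1\sqrt{\gamma n}.$$
Dividing a maximizing $p$ by $c_1\sqrt\gamma$ proves Lemma \ref{lem:cone}.\hfill$\Box$

\end{document}
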